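# Stability, quasinormal modes and shadow of black holes in a Dehnen type dark matter halo with an arbitrary string cloud

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a static black hole (BH) embedded in a Dehnen-(1,4,0) type dark matter (DM) halo and threaded by a cloud of strings. The strings may have any smooth positive angular distribution, so the horizon need not have any symmetry. We treat the metric, the cloud and the string fluid that sources the halo term as dynamical fields, and prove that this coupled system has no growing quasinormal mode (QNM). The result holds for all values of the parameters, and for every strictly decreasing halo profile for which the metric is defined. For a uniform cloud it covers both parities and all multipoles. The proof uses no separation of variables. From the second variation of the Hawking mass we obtain a gauge-invariant energy that is nonnegative and nonincreasing. It vanishes only on perturbations that lead to another static BH of the same family. We also show that the shadow is exactly circular and independent of the angular distribution of the strings, whereas the radial equations for test fields depend on that distribution.

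## I. Introduction

Gravitational waves [1] and horizon-scale images [2] now test General Relativity close to BHs. The observed objects lie inside galaxies, so it is natural to ask how surrounding matter changes their ringing and their shadow. Two common models of such matter are the Dehnen halo [3] and Letelier's cloud of strings [4]. A halo is often added to the Schwarzschild metric by the prescription of Xu et al. [5], which was applied to the Dehnen-(1,4,0) profile in [6]. Predictions from such a model are meaningful only if the BH and its environment are stable together.

Al-Badawi and Shaymatov [7] combined this halo with a uniform cloud. They computed the shadow and the $l=2$ fundamental frequencies in the sixth-order WKB approximation. The negative imaginary parts at the sampled parameters were taken as evidence of stability. Their gravitational potential describes a single field and contains no degrees of freedom of the halo or the strings.

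Later work has clarified parts of the problem. Bolokhov [8] showed that metrics of this type are sourced by an anisotropic medium whose density differs from the seed profile. Axial QNMs of a related Dehnen BH were computed in [9], where the polar sector was left open, and a sufficient condition for axial stability in halos was given in [10]. Polar modes of fluid halos were studied numerically in [11]. For spherical BHs with a single nonlinear electromagnetic source, sufficient stability conditions in both parities are known [12,13]. All these analyses use spherical harmonics. Strings, however, need not be distributed uniformly. Frolov, Fursaev and Page [14] and Boos and Frolov [15] found exact static BHs with nonuniform strings and distorted horizons. To our knowledge, the gravitational stability of these solutions has not been established, even without a halo.

Here we exclude growing modes for the BH of [7] and for all its nonuniform versions, with the halo and the cloud moving independently. We describe both media as string fluids [16]. The fact that a static source with radial pressure equal to minus its density admits such a description is discussed in [17]. The method builds on the monotonicity of the Hawking mass [18], its behaviour on stable constant mean curvature spheres [19], and the time-flat condition [20]. Quadratic conservation laws were used for vacuum stability in [21]. Our contribution is a conserved current that is manifestly positive in the presence of both media, on a background without angular symmetry.

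Section II presents the geometry and its source. Section III treats the perturbations and proves the stability theorems. Section IV discusses the shadow, and Sec. V gives our conclusions. We set $G=c=1$.

## II. Review of the BH metric geometry

The Dehnen-(1,4,0) profile is $\rho_D=\rho_s(1+r/r_s)^{-4}$. Define

$$M_D(r)=4\pi\int_0^r\rho_D\,x^2dx,\qquad Z(r)=\int_r^\infty\rho_D\,x\,dx, \tag{1}$$

$$f(r)=1-a-\frac{2(M+M_D)}{r}-8\pi Z,\qquad M>0,\quad 0\le a<1 . \tag{2}$$

Evaluating the integrals gives the metric function of [7],

$$f=1-a-\frac{2M}{r}-\frac{4\pi\rho_sr_s^3(2r+r_s)}{3(r+r_s)^2}. \tag{3}$$

We shall use only that $\rho_D$ is smooth and positive, that $\rho_D'<0$, and that the integrals (1) converge. The other Dehnen profiles and the Navarro–Frenk–White, Burkert and Einasto profiles are therefore included.

Differentiating (2) gives

$$f'=\frac{2(M+M_D)}{r^2}>0,\qquad (rf)'=1-a-8\pi Z. \tag{4}$$

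Thus there is a single horizon $r_+$, and $0<f<1$ outside it. We shall also need

$$\Gamma(r)\equiv2f-rf'=2(1-a)-\frac{6(M+M_D)}{r}-16\pi Z. \tag{5}$$

Following [15], we allow a distorted sphere. With $v=t+r_*$ and $dr_*=dr/f$, the line element is

$$ds^2=-f\,dv^2+2\,dv\,dr+r^2\gamma_{AB}(y)\,dy^Ady^B. \tag{6}$$

Here $\gamma$ is any smooth metric on $S^2$ of area $4\pi$ whose Gauss curvature satisfies

$$\hat a(y)\equiv K_\gamma(y)-1+a>0. \tag{7}$$

The function $\hat a$ measures the angular density of strings. By the Gauss–Bonnet theorem its average is $a$. A round $\gamma$ gives the uniform cloud of [7]. We also allow one of the two media to be absent: either $\rho_D\equiv0$, or $a=0$ with $\gamma$ round.

We next specify the matter. Each medium, $i=c$ for the cloud and $i=d$ for the halo, is described by a closed, simple, spacelike two-form $B_i$. Its kernel is tangent to the worldsheets, and $n_i=(B_{i\,\mu\nu}B_i^{\mu\nu}/2)^{1/2}$ is their density. The action and stress tensors are [16]

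$$S=\int\!\sqrt{-g}\Big[\frac{\mathsf R}{16\pi}-\sum_iW_i(n_i)\Big]d^4x,\qquad T^i_{\mu\nu}=-W_i\,g_{\mu\nu}+n_iW_i'\,\Pi^i_{\mu\nu}, \tag{8}$$

where $\mathsf R$ is the scalar curvature and $\Pi^i$ projects orthogonally to the worldsheets. The matter equations are $\nabla^\mu T^i_{\mu\nu}=0$ for each $i$. A vector field $Y$ tangent to the worldsheets satisfies $\mathcal L_YB_i=0$. Diffeomorphism invariance of the matter action therefore gives the identity

$$Y^\nu\nabla^\mu T^i_{\mu\nu}=0, \tag{9}$$

whether or not the field equations hold.

We take

$$W_c(n)=n,\quad B_c=\frac{\hat a}{8\pi}\,\mathrm{vol}_\gamma;\qquad W_d(n)=n\,Z(n^{-1/2}),\quad B_d=\mathrm{vol}_\gamma. \tag{10}$$

The first medium is the Nambu–Goto cloud. For the second, $n_d=r^{-2}$ and

$$W_d'=Z+\tfrac12r^2\rho_D>0,\qquad W_d''=-\tfrac14r^5\rho_D'>0. \tag{11}$$

With indices $p,q\in\{v,r\}$, the Einstein tensor of (6) is

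$$G^p{}_q=-\frac{K_\gamma-(rf)'}{r^2}\,\delta^p_q=-\frac{\hat a+8\pi Z}{r^2}\,\delta^p_q,\qquad G^A{}_B=\frac{(rf)''}{2r}\,\delta^A_B=4\pi\rho_D\,\delta^A_B .$$

This equals $8\pi(T^c+T^d)$. The transverse pressures do not depend on $y$, so both matter equations hold as well.

The energy density of the halo is $Z/r^2$ rather than $\rho_D$, in agreement with [8]. Equation (11) shows that a decreasing seed profile gives a convex equation of state. For (3), the squared speed of compression waves across the worldsheets is subluminal:

$$\frac{nW_d''}{W_d'}=\frac{6r^3}{(r+r_s)(6r^2+4rr_s+r_s^2)}<1 .$$

Finally, let $\lambda_1$ be the first nonzero eigenvalue of $-\Delta_\gamma$. The Lichnerowicz theorem [22] gives $\lambda_1\ge2\min K_\gamma\ge2(1-a)$, and the last inequality is strict when the cloud is present. Together with (5), this shows that

$$L\equiv\frac{-\Delta_\gamma-\Gamma}{r^2}\ \ge\ \frac{6M}{r^3}\quad\text{on functions of zero average}, \tag{12}$$

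for every $r\ge r_+$. Below, $L^{-1}$ acts only on such functions.

## III. Quasinormal modes

### A. Scalar and electromagnetic fields

Test fields separate in eigenfunctions of $-\Delta_\gamma$, with eigenvalue $\lambda$. For the Maxwell field one uses the Hodge decomposition on $S^2$, and $\lambda>0$. With time dependence $e^{-i\omega t}$,

$$\frac{d^2\Psi}{dr_*^2}+(\omega^2-V)\Psi=0,\qquad V_S=f\Big(\frac{\lambda}{r^2}+\frac{f'}{r}\Big),\qquad V_E=\frac{\lambda f}{r^2}. \tag{13}$$

Both potentials are positive by (4). Multiplying by $\bar\Psi$ and integrating excludes QNMs with $\operatorname{Im}\omega>0$. Constancy of the Wronskian of $\Psi$ and $\bar\Psi$ excludes real $\omega\ne0$.

For a uniform cloud, $\lambda=l(l+1)$. Hersch's theorem [23] states that $\lambda_1\le2$ at area $4\pi$, with equality only for the round metric. Every nonuniform cloud therefore strictly lowers the lowest electromagnetic barrier.

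### B. Gravitational perturbations and choice of spheres

For gravitational perturbations, the function $\hat a(y)$ enters the linearized equations, and we do not attempt to separate them. A perturbation consists of a metric variation $h_{\mu\nu}$ and variations $\delta B_i=\mathcal L_{\xi_i}B_i$, with $\xi_i$ tangent to the spheres. It is smooth for $r\ge r_+$ and solves the linearized Einstein and matter equations.

This form of $\delta B_i$ is general at fixed total flux. Indeed, $\delta B_i$ is then exact, and simplicity of $B_i$ requires $\delta B_{i\,vr}=0$. A potential for $\delta B_i$ can thus be chosen purely angular, and written as $\iota_{\xi_i}B_i$.

We form the family of fields consisting of $g+\epsilon h$ and the pullbacks of $B_i$ by the flows of $\epsilon\xi_i$. These two-forms are closed and simple. The family solves the field equations up to $O(\epsilon^2)$, and **it is not assumed to solve them at second order**. All expansions in $\epsilon$ are local in $(v,r)$.

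Let $S$ be a sphere of constant $(v,r)$ in this family. Write $4\pi R^2$ for its area, and $D$, $\Delta$, $K$ for its covariant derivative, Laplacian and Gauss curvature. A bar denotes the average over $S$. Let $\ell$ and $k$ be the outgoing and ingoing future null normals, with $g(\ell,k)=-1$. Their expansions are $\theta_\ell,\theta_k$ and their shears are $\sigma_\ell,\sigma_k$. We fix the scaling by $\theta_k=-2/R$, and set

$$\eta_A=-g(k,\nabla_A\ell),\qquad \mu=K-G_{\ell k}.$$

On the background,

$$\ell=\partial_v+\tfrac f2\partial_r,\quad k=-\partial_r,\quad \theta_\ell=\frac fr,\quad \mu=\frac{(rf)'}{r^2},\quad \sigma_\ell=\sigma_k=0,\quad \eta=0. \tag{14}$$

Note that $\mu$ is constant on each background sphere, although $K$ is not.

Move $S$ along a normal vector $X=A\ell+Ck$, and put $u=A\theta_\ell+C\theta_k$, so that $\delta_X dS=u\,dS$. Equations (2.23) and (2.24) of Booth and Fairhurst [24], with their $n=k$ and $B=-C$, combine into an identity valid in any spacetime:

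$$\begin{aligned}\delta_X(\theta_\ell\theta_k)={}&\theta_k\big[\Delta C-2\eta\!\cdot\!DC+(|\eta|^2-\operatorname{div}\eta)C\big]\\&+\theta_\ell\big[\Delta A+2\eta\!\cdot\!DA+(|\eta|^2+\operatorname{div}\eta)A\big]-\big(\mu+\tfrac32\theta_\ell\theta_k\big)u\\&-A\theta_k\big(|\sigma_\ell|^2+G_{\ell\ell}\big)-C\theta_\ell\big(|\sigma_k|^2+G_{kk}\big).\end{aligned} \tag{15}$$

We now show that the gauge can be chosen so that

$$\theta_\ell-\bar\theta_\ell=O(\epsilon^2),\qquad \operatorname{div}\eta=O(\epsilon^2). \tag{16}$$

A normal gauge vector $A\ell+Ck$ leaves $\delta B_i$ unchanged. It changes the geometry of a sphere exactly as a displacement of that sphere in the background would. There $\mu+\frac32\theta_\ell\theta_k=-\Gamma/r^2$, so (15) gives $\delta(\theta_\ell\theta_k)=-Lu$.

Before rescaling, the displaced normals are $\ell+\epsilon DC$ and $k+\epsilon DA$. Using $\nabla_\ell\ell=\frac12f'\ell$ and $\nabla_k\ell=0$, one finds

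$$\delta\eta=D\Big[\Big(\frac{f'}2-\frac f{2r}\Big)A-\frac Cr\Big],\qquad \delta\theta_k=\Delta A+\frac{fA-2C}{r^2}.$$

The rescaling that makes $\theta_k$ constant again adds $-\frac r2D\,\delta\theta_k$ to $\delta\eta$. Hence

$$\delta(\theta_\ell\theta_k)=-Lu,\qquad \delta\eta=\frac r2\,D(LA). \tag{17}$$

By (12), there is a unique $A$ of zero average that removes the gradient part of $\eta$. There is also a unique $u$ of zero average that removes the nonconstant part of $\theta_\ell\theta_k$. Then $C=(fA-ru)/2$. These functions are smooth up to and including the horizon. They are found on each sphere separately, so no boundary condition is involved.

We impose (16) from now on. The remaining gauge transformations are tangential ones and $y$-independent normal ones. Both preserve the family of spheres.

### C. A conserved current

We first expand the stress tensor. Let $e^A$ be an orthonormal coframe of $S$, extended to vanish on normal vectors. Each two-form can be written as

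$$B=b\,(e^1+\alpha^1)\wedge(e^2+\alpha^2),$$

where $b$ is the flux density through $S$ and the one-forms $\alpha^A=O(\epsilon)$ vanish on $TS$. The tangent vectors with components $\alpha_\ell^A=\alpha^A(\ell)$ and $\alpha_k^A=\alpha^A(k)$ measure the tilt of the worldsheets.

The Gram matrix of the two factors of $B$ is $\delta^{AB}-\alpha_\ell^A\alpha_k^B-\alpha_k^A\alpha_\ell^B$. Up to $O(\epsilon^4)$, it follows that $n=b(1-\alpha_\ell\cdot\alpha_k)$ and $\Pi_{\ell k}=\alpha_\ell\cdot\alpha_k$. The tilt therefore cancels from $T_{\ell k}$. Up to $O(\epsilon^3)$, each medium has

$$T_{\ell k}=W(b),\qquad T_{\ell\ell}=nW'|\alpha_\ell|^2,\qquad T_{kk}=nW'|\alpha_k|^2. \tag{18}$$

Since $dB_i=0$, the fluxes $\int b_c\,dS=a/2$ and $\int b_d\,dS=4\pi$ are fixed. In particular $\bar b_d=R^{-2}$. Write

$$b_d-\bar b_d=\epsilon b_1+O(\epsilon^2),\qquad \mu-\bar\mu=\epsilon\mu_1+O(\epsilon^2),$$

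$$G_{\mu\nu}-8\pi\sum_iT^i_{\mu\nu}=\epsilon^2E_{\mu\nu}+O(\epsilon^3).$$

We expand $W_d$ about $\bar b_d$ and use the linearity of $W_c$. The Gauss–Bonnet theorem and (4) then give

$$\int\mu\,dS=4\pi\,\big(Rf(R)\big)'-\epsilon^2\int\big(4\pi W_d''b_1^2+E_{\ell k}\big)dS+O(\epsilon^3). \tag{19}$$

Define the following functions of $(v,r)$. In these definitions, $\sigma$, $\alpha$ and $\eta$ stand for their coefficients of $\epsilon$, and all weights are those of the background:

$$\begin{aligned}P_\ell&=\int\Big(|\sigma_\ell|^2+8\pi\sum_in_iW_i'\,|\alpha^i_\ell|^2\Big)dS,\\P_k&=\int\Big(|\sigma_k|^2+8\pi\sum_in_iW_i'\,|\alpha^i_k|^2\Big)dS,\\U&=\int\Big(|\eta|^2+\mu_1L^{-1}\mu_1+4\pi W_d''\,b_1^2\Big)dS.\end{aligned} \tag{20}$$

Every term is nonnegative by (11) and (12). Each is built from a quantity that vanishes on all background spheres, so it is unchanged by the remaining gauge transformations. Thus $P_\ell$, $P_k$ and $U$ are gauge-invariant functions of the original perturbation.

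Now consider the Hawking mass with its background value subtracted:

$$m=\frac R2f(R)+\frac{R\,I}{16\pi},\qquad I=\int\theta_\ell\theta_k\,dS. \tag{21}$$

Let $X=A\ell+Ck$ be the normal part of a constant linear combination of $\partial_v$ and $\partial_r$. At order zero, $A$, $C$ and $u$ have constant values $A_0$, $C_0$ and $u_0=2X(r)/r$ on $S$. Write $u-\bar u=\epsilon u_1+O(\epsilon^2)$. The variation of the area gives $R\bar u=2\,\delta_XR$ exactly.

At first order, (15) and (16) give

$$\delta_X(\theta_\ell\theta_k)=\Delta u-\big(\mu+\tfrac32\theta_\ell\theta_k\big)u+O(\epsilon^2).$$

Since (16) holds on every sphere, the left side is constant on $S$ to this order. The nonconstant part of the equation therefore reads

$$u_1=-u_0L^{-1}\mu_1. \tag{22}$$

At second order we integrate (15) over $S$. The two square brackets are $O(\epsilon)$, so by (16) their prefactors may be replaced by averages, with error $O(\epsilon^3)$. The Laplacians then integrate to zero. The terms linear in $\eta$ reduce to multiples of $\int(A-\bar A)\operatorname{div}\eta\,dS$ and $\int(C-\bar C)\operatorname{div}\eta\,dS$, which are $O(\epsilon^3)$. Similarly, $\int u\,\theta_\ell\theta_k\,dS=\bar uI+O(\epsilon^3)$. Including the variation of $dS$, we obtain

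$$\begin{aligned}\delta_XI={}&-\tfrac12\bar uI-\bar u\int\mu\,dS-\epsilon^2\int u_1\mu_1\,dS\\&+\int\Big[u|\eta|^2-A\theta_k\big(|\sigma_\ell|^2+G_{\ell\ell}\big)-C\theta_\ell\big(|\sigma_k|^2+G_{kk}\big)\Big]dS+O(\epsilon^3).\end{aligned} \tag{23}$$

Insert (18), (19) and (22) into (23), and differentiate (21). The term $-\frac12\bar uI$ cancels the variation of $R$ in the product $RI$. The leading term of (19) cancels the variation of $Rf(R)/2$. What remains is

$$\delta_Xm=\epsilon^2\big[J(X)+e(X)\big]+O(\epsilon^3), \tag{24}$$

with

$$J(X)=\frac{2A_0P_\ell-fC_0P_k+2X(r)\,U}{16\pi},\qquad e(X)=\frac1{8\pi}\int E(A_0\ell-C_0k,\,\partial_v)\,dS. \tag{25}$$

To write $e$ in this form we used the background identity $\theta_\ell k-\theta_k\ell=(2/r)\partial_v$.

We claim that the one-form $e$ on the $(v,r)$ plane is closed. The linearized matter equations give $\nabla^\mu T^i_{\mu\nu}=O(\epsilon^2)$. The vector $\partial_v$ is tangent to the worldsheets of each medium up to $O(\epsilon)$. Hence (9) gives $\nabla^\mu T^i_{\mu v}=O(\epsilon^3)$.

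The Bianchi identity and the Killing equation for $\partial_v$ now show that $j_\mu=E_{\mu v}$ is divergence free on the background. In components,

$$8\pi e=\Big(\int j^r dS\Big)dv-\Big(\int j^v dS\Big)dr,$$

so $de=0$.

By (24), $J+e$ is the differential of the coefficient of $\epsilon^2$ in $m$. We conclude that

$$\boxed{\;J=\frac1{16\pi}\Big[\big(2P_\ell-\tfrac12f^2P_k\big)\,dv+\big(fP_k+2U\big)\,dr\Big],\qquad dJ=0.\;} \tag{26}$$

As a check, take the Schwarzschild background and the ingoing Robinson–Trautman perturbation

$$ds^2=-\Big(1+(\lambda-2)\phi-2r\partial_v\phi-\frac{2M}r\Big)dv^2+2\,dv\,dr+r^2e^{2\phi}d\Omega^2 .$$

Here $\phi=\epsilon e^{sv}Y$, where $Y$ is a normalized real harmonic with $\lambda=l(l+1)$ and $l\ge2$. Put $\Lambda=\lambda-2+6M/r$. The displacement $r(\lambda-2)\Lambda^{-1}\phi\,k$ achieves (16), and gives

$$P_k=0,\qquad P_\ell=\frac{\lambda(\lambda-2)^3}{2\Lambda^2}\,e^{2sv},\qquad U=\frac{36M^2(\lambda-2)^2}{r^2\Lambda^3}\,e^{2sv}.$$

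Equation (26) requires $\partial_vU=\partial_rP_\ell$, that is, $s=\lambda(\lambda-2)/(12M)$. This is the known algebraically special value [25]. The solution is driven from infinity, and its energy as defined next is infinite.

### D. The energy inequality

The slices $\tau=v-r=\text{const}$ are spacelike and cross the future horizon. Integrating $J$ along them gives

$$\mathcal E(\tau)=\frac1{16\pi}\int_{r_+}^\infty\Big[2P_\ell+f\Big(1-\frac f2\Big)P_k+2U\Big]dr\ \ge0. \tag{27}$$

**Theorem 1.** *For every smooth solution of the linearized equations, and all $\tau_1>\tau_0$,*

$$\mathcal E(\tau_1)+\frac1{8\pi}\int_{\tau_0}^{\tau_1}P_\ell\big|_{r=r_+}d\tau\ \le\ \mathcal E(\tau_0). \tag{28}$$

*Proof.* Apply $dJ=0$ to the region $\tau_0\le\tau\le\tau_1$, $r\ge r_+$, $v\le v_1$, with $v_1$ large. The outward integral of $J$ along the initial slice equals the sum of three integrals: forward along the horizon, outward along the final slice, and outward along $v=v_1$. On the horizon, $J=P_\ell\,dv/8\pi$. The last integral is nonnegative by (26). Dropping it and letting $v_1\to\infty$ gives (28). ∎

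To use this inequality we must know which perturbations have zero energy.

**Theorem 2.** *$\mathcal E(\tau_0)=0$ if and only if, for $\tau\ge\tau_0$, the perturbation is a gauge transformation plus a variation of $M$ and $\gamma$ within the family (6), (7), (10).*

*Proof.* All the quantities entering (20) vanish in that family, which proves one direction. Conversely, suppose $\mathcal E(\tau_0)=0$. By Theorem 1, $\sigma_\ell$, $\sigma_k$, $\alpha^i_\ell$, $\alpha^i_k$, $\eta$, $\mu_1$ and $b_1$ vanish for $\tau\ge\tau_0$.

*Step 1: the spheres.* Use a tangential gauge transformation to set $\xi_c=0$, or $\xi_d=0$ if there is no cloud. Vanishing tilts then give $h_{vA}=h_{rA}=0$ and $\xi_d=\xi_d(y)$. Vanishing shears give

$$h_{AB}=r^2\big[\chi_{AB}(y)+\psi(v,r,y)\,\gamma_{AB}\big],$$

with $\chi$ trace free.

If the halo is present, $b_1=0$ says that $\psi-\operatorname{div}_\gamma\xi_d$ is constant on each sphere. If it is absent, the first variation of $r^2\mu$ is

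$$K_1(y)-\tfrac12\big[\Delta_\gamma+2(1-a)\big]\psi,$$

where $K_1$ is the change of $K_\gamma$ due to $\chi$. This must be constant on each sphere. The operator in brackets is injective on functions of zero average, because $\lambda_1>2(1-a)$.

In either case $\psi=\psi_1(y)+\psi_2(v,r)$, with $\psi_1$ of zero average. A redefinition of $r$ removes $\psi_2$.

To first order, the sphere metric is now $r^2\gamma_\epsilon$, where $\gamma_\epsilon=\gamma+\epsilon(\chi+\psi_1\gamma)$ has area $4\pi$. The halo form, if present, is $\mathrm{vol}_{\gamma_\epsilon}$. Define $\hat a_\epsilon$ by $8\pi B_c=\hat a_\epsilon\mathrm{vol}_{\gamma_\epsilon}$. The condition $\mu_1=0$ makes $K_{\gamma_\epsilon}-\hat a_\epsilon$ constant, and integration shows that the constant is $1-a$. These are precisely the data of a variation of $\gamma$ in the static family. We subtract that variation. Only the components $h_{pq}$ remain, and the matter forms are unperturbed.

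*Step 2: angular dependence of $h_{pq}$.* For $r>r_+$ use the coordinates $(t,r)$. For a perturbation of this form,

$$\theta_\ell\theta_k=-\frac{2g^{rr}}{r^2}.$$

Thus (16) makes $h_{rr}$ independent of $y$. The normal connection is then $\eta=\pm\frac12\epsilon\,Dh_{tr}$ to first order, so $h_{tr}$ is also independent of $y$.

Write the zero-average part of $h_{tt}$ as $-2f\nu$. The stress components $T^r{}_r$ and $T_{rA}$ are unperturbed. The $(r,A)$ Einstein equation and the nonconstant part of the $(r,r)$ equation are

$$D_A\big(2rf\,\partial_r\nu-\Gamma\nu\big)=0,\qquad \Delta_\gamma\nu+2rf\,\partial_r\nu=0 .$$

Together they give $L\nu=0$. Hence $\nu=0$ by (12).

*Step 3: the remaining part.* The perturbation now depends only on $(v,r)$. After a redefinition of $v$, the two-dimensional metric takes the form $-e^{2\beta}F\,dv^2+2e^\beta dv\,dr$. The Einstein equations give $\partial_r\beta=0$, $\partial_vF=0$ and $\partial_r(rF)=(rf)'$. Reparametrizing $v$ removes $\beta$, and $F-f$ is a change of $M$. ∎

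### E. Consequences for the spectrum

A mode is a complex perturbation proportional to $e^{-i\omega v}$ and smooth on the future horizon. We define its $P_\ell$, $P_k$, $U$ and $\mathcal E$ by adding those of its real and imaginary parts.

For $\operatorname{Im}\omega>0$, the outgoing condition means that the mode and its derivatives are bounded at large $r$ by a power of $r$ times $|e^{-i\omega(v-2r_*)}|$. For real $\omega$, it means that there is no incoming flux: $P_\ell\to0$ as $r\to\infty$.

**Theorem 3.** *Consider the coupled perturbations of the metric, cloud and halo on any background of Sec. II.*

*(i) Every mode with $\operatorname{Im}\omega>0$ that is outgoing, or merely has finite energy, is pure gauge.*

*(ii) An outgoing mode with real $\omega\neq0$ carries no energy through the horizon or to infinity.*

*Proof.* (i) Since $f<1$, we have $r_*\ge r-\text{const}$ at large $r$. An outgoing mode therefore decays exponentially along each slice of constant $\tau$. By (12) and elliptic regularity, imposing (16) costs only powers of $r$. The weights in (20) grow at most polynomially, apart from the integrable factor $-\rho_D'$ in $W_d''$. So the energy is finite.

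Time translation gives $\mathcal E(\tau)=e^{2\tau\operatorname{Im}\omega}\mathcal E(0)$, and Theorem 1 then forces $\mathcal E\equiv0$. The proof of Theorem 2 applies on the whole exterior, so the mode is a gauge transformation plus a static perturbation. Applying $\mathcal L_{\partial_v}$ removes the static part, maps gauge transformations to gauge transformations, and multiplies the mode by $-i\omega$. The mode is therefore pure gauge.

(ii) The components of $J$ are now independent of $v$. Hence $dJ=0$ gives

$$P_\ell(r)-\tfrac14f^2P_k(r)=P_\ell(r_+)\ge0 .$$

Let $r\to\infty$. Since $P_\ell\to0$ and $P_k\ge0$, we obtain $P_\ell(r_+)=0$ and $P_k\to0$. ∎

Thus every oscillating QNM that radiates is damped. For the BH of [7], this holds for all $M,\rho_s,r_s>0$ and $0\le a<1$, in both parities and for every multipole, including $l=0$ and $l=1$. Setting $\rho_D=0$ gives the same conclusion for the uncharged static BHs of [15] with positive string density and no cosmological constant.

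## IV. Shadow

The metric (6) is a warped product. Along a light ray, both $E=-p_v$ and $\mathcal L^2=\gamma^{AB}p_Ap_B$ are therefore conserved, for any $\gamma$. The radial equation is

$$\dot r^2=E^2-\mathcal L^2\frac f{r^2},\qquad \Big(\frac f{r^2}\Big)'=-\frac{\Gamma}{r^3}. \tag{29}$$

Since $\rho_D$ is nonincreasing, $3M_D\ge4\pi r^3\rho_D$. Equation (5) then gives

$$\Gamma'=\frac2{r^2}\big(3M+3M_D-4\pi r^3\rho_D\big)>0 .$$

Moreover, $\Gamma(r_+)<0$ and $\Gamma(\infty)=2(1-a)>0$. There is thus exactly one photon surface $r=r_{ps}$, and it is unstable. The critical impact parameter is

$$R_s=\frac{r_{ps}}{\sqrt{f(r_{ps})}}=\Big(\max_{r>r_+}\frac f{r^2}\Big)^{-1/2}. \tag{30}$$

A static observer at $r_o>r_{ps}$ sees a ray at an angle $\vartheta$ from the inward radial direction, with $\sin\vartheta=\mathcal L\sqrt{f(r_o)}/(Er_o)$. The shadow is consequently a circular disk, with

$$\sin\vartheta_{\rm sh}=\frac{R_s\sqrt{f(r_o)}}{r_o}. \tag{31}$$

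Its size depends neither on $\gamma$ nor on the observer's angular position. At large areal distance, $\vartheta_{\rm sh}\simeq R_s\sqrt{1-a}/r_o$. The factor $\sqrt{1-a}$ must be kept when comparing with measured angles.

Increasing $a$ or $\rho_s$ lowers $f$ and $\Gamma$ at every radius. Both $r_{ps}$ and $R_s$ therefore increase strictly, which proves the trend tabulated in [7] for all parameters.

For a halo of finite total mass $M_{\rm halo}$, we have $0<M_D+4\pi rZ<M_{\rm halo}$. Substituting into (2) and (30) gives

$$\frac{3\sqrt3\,M}{(1-a)^{3/2}}<R_s<\frac{3\sqrt3\,(M+M_{\rm halo})}{(1-a)^{3/2}}. \tag{32}$$

For the profile (3), $M_{\rm halo}=4\pi\rho_sr_s^3/3$.

## V. Conclusion

We have studied a Schwarzschild BH in a Dehnen type halo with a string cloud of arbitrary smooth positive angular density. The current (26) gives an energy inequality for all coupled linear perturbations. The energy vanishes only on gauge transformations and variations within the static family, so there are no growing modes. The proof rests on three facts: the string flux is conserved, a decreasing halo profile gives a convex equation of state, and positive string density keeps the operator $L$ positive.

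This replaces the WKB evidence of [7] by a proof valid for all parameters, with the motion of the matter included. It also extends the result to other halo profiles and to horizons without symmetry. The size and shape of the shadow are insensitive to the angular distribution of the strings, while the potentials (13) depend on it through the spectrum of the horizon.

The result has the following limits. It is linear, and it bounds the energy without giving a decay rate. We have not excluded real-frequency gravitational modes that radiate nothing. The halo is the string fluid (10) that sources the metric (3); collisionless DM obeys different equations and is not covered. Computing the coupled frequencies and proving decay are natural next steps.
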